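# Nonlinearly determined stability in delay equations with negative Schwarzian: when the linearization is misleading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Liz, Tkachenko and Trofimchuk that local asymptotic stability implies global attractivity for $x'(t)=-x(t)+w(x(t-\tau))$ whenever the negative feedback $w$ has negative Schwarzian. With $P=-w'(0)$, counterexamples exist for every $P\in(1,9/8]$. We also determine the true boundary of global stability for this class as $P\to1^+$. It is $\ln(2P/(P-1)^2)+O((P-1)^2)$, which is asymptotically twice the known sufficient bound and far below the conjectured boundary, of order $(P-1)^{-1/2}$. The threshold comes from the first two terms of an exponential series for a solution descending from infinity. The same mechanism produces monostable reaction-diffusion equations with a linearly stable positive equilibrium and no wavefronts. It also disproves the discrete version of the conjecture for Clark's equation with delay two.

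## 1. Introduction and main results

The delay differential equation
$$x'(t)=-\delta x(t)+w(x(t-\tau))\tag{1}$$
includes, after changes of variables, Wright's equation ($\delta=0$) and the Nicholson, Mackey–Glass and Lasota–Ważewska models ($\delta>0$). We consider $\delta>0$ and rescale time so that $\delta=1$. The usual common framework for these models is the class $\mathcal W_P$ of functions with the following properties:

**(W1)** $w\in C^3(\mathbb R)$, $xw(x)<0$ for $x\ne0$, and $w'(0)=-P<0$.

**(W2)** $w$ is bounded below and has at most one critical point, which is a local extremum.

**(W3)** $Sw:=w'''/w'-\frac32(w''/w')^2<0$ away from the critical point.

For $P\le1$, zero attracts all solutions regardless of the delay [7]. For $P>1$, it is exponentially stable exactly when
$$\tau<\tau_H(P):=\frac{\arccos(-1/P)}{\sqrt{P^2-1}}.$$
Liz, Tkachenko and Trofimchuk [11] proved global attractivity for all $w\in\mathcal W_P$ under the condition
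$$e^{-\tau}>P\ln\frac{P^2+P}{P^2+1},\tag{2}$$
which is optimal if variable delays are allowed. For constant delays they proposed the following statement [11, Conjecture 2.1].

**Conjecture.** *Under (W1)–(W3), the zero solution of (1) is globally attracting if it is locally asymptotically stable.*

It was put forward as a common generalization of Wright's conjecture and of Smith's conjecture for the blowflies equation, and later work has supported it. Wright's conjecture was proved with computer assistance [3, 4]. For $\delta=0$ and decreasing $w$, the sufficient condition $P\tau\le3/2$ of [10] was extended to the $37/24$ condition [6]. All Hopf bifurcations in Nicholson's equation are supercritical [2]. For particular nonlinearities, (2) can be improved by using bounds on $w'$ [1]. To our knowledge, however, (2) has remained the best criterion for the whole class $\mathcal W_P$.

Our first result shows that the conjecture is false. Throughout the paper, $\eta=P-1>0$. For $0<\varepsilon<1$ set
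$$\eta_\varepsilon=\eta+\frac{2\varepsilon}{1+\varepsilon},\qquad \xi=(1+\varepsilon)(u-\eta_\varepsilon),\qquad g_\varepsilon(u)=P\,\frac{\sqrt{\xi^2+4\varepsilon}-\xi}{2\varepsilon}.\tag{3}$$
The function $w_\varepsilon(x)=g_\varepsilon(P+x)-P$ is real analytic and decreasing, and we will check that it belongs to $\mathcal W_P$. Up to scaling, $g_\varepsilon$ is the protein sequestration nonlinearity used in models of circadian clocks [9].

**Theorem 1.** *Let $P>1$ and*
$$\tau>\tau^*(P):=\ln\left(2+\frac{2P}{(P-1)^2}\right).$$
*Then, for all small $\varepsilon>0$, zero is not globally attracting for (1) with $w=w_\varepsilon$. If also $\tau<\tau_H(P)$, then zero is exponentially stable and coexists with at least two nonconstant periodic orbits. The interval $(\tau^*(P),\tau_H(P))$ is nonempty for every $P\in(1,9/8]$.*

**Example 2.** For $P=1.1$ we have $\tau^*=5.402\ldots$ and $\tau_H=5.917\ldots$. With $\tau=5.8$ and $\varepsilon=10^{-9}$, zero is exponentially stable. Nevertheless, once $x(t)+P$ reaches $4\cdot10^6$, it exceeds this value at arbitrarily large times. This is verified in Subsection 2.2.

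Near $P=1$, the delay $\tau^*$ is the true boundary up to a very small error.

**Theorem 3.** *There are absolute constants $C_*,\eta_0>0$ such that, if $1<P<1+\eta_0$ and*
$$0<\tau\le\ln\frac{2P}{(P-1)^2}-C_*(P-1)^2,\tag{4}$$
*then all solutions of (1) converge to zero, for every $w\in\mathcal W_P$.*

Let $\tau_G(P)$ be the infimum of the delays for which global attractivity fails for some $w\in\mathcal W_P$. Theorems 1 and 3 give
$$\tau_G(P)=\ln\frac{2P}{\eta^2}+O(\eta^2),\qquad \eta\to0^+.$$
By comparison, (2) gives only $\tau_G\ge\ln(2/\eta)+o(1)$, while the conjecture predicts $\tau_G\sim\pi/\sqrt{2\eta}$.

The situation is different if the shape of the nonlinearity is fixed. For $w=Pf$ with a given $f$, it was proved in [12] that zero is globally attracting when $\eta$ and $\tau\eta^{1/8}$ are sufficiently small. One of our lemmas replaces the exponent $1/8$ by $1/2$, which is optimal in view of $\tau_H$.

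**Corollary 4.** *For each $f\in\mathcal W_1$ there is $P_f>1$ such that all solutions of (1) with $w=Pf$ converge to zero whenever $1<P<P_f$ and $\tau\le\frac12(P-1)^{-1/2}$.*

Next, consider the monostable equation
$$\partial_tu(t,x)=\partial_{xx}u(t,x)-u(t,x)+b(u(t-\tau,x)),\qquad x\in\mathbb R,\tag{5}$$
with equilibria $0$ and $P$. A wavefront is a positive solution $u=\phi(t+x/c)$, $c>0$, with $\phi(-\infty)=0$ and $\phi(+\infty)=P$.

**Theorem 5.** *Let $1<P\le9/8$ and $\tau^*(P)<\tau<\tau_H(P)$. There is a smooth bounded unimodal function $b:\mathbb R_+\to\mathbb R_+$ with negative Schwarzian, with $b'(0)>1$ and with exactly two fixed points $0$ and $P$, such that $P$ is linearly stable for (5), but (5) has no wavefront of any speed $c>0$.*

Such an equation still has semi-wavefronts for all large speeds [14]. Thus invasion takes place, but the population behind the wave never settles at the stable equilibrium. Our $b$ does not satisfy the inequality $b(u)\le b'(0)u$ assumed in the existence theorem of [15].

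Finally, the conjecture has a discrete counterpart for Clark's equation
$$u_{n+1}=\alpha u_n+(1-\alpha)g(u_{n-k}),\qquad 0<\alpha<1.\tag{6}$$
Jiménez López and Parreño [8] disproved it for $k\ge3$ by finding subcritical Neimark–Sacker bifurcations. This is the closest predecessor of Theorem 1 that we know. Our construction is global rather than local, and it also reaches $k=2$.

**Theorem 6.** *Let $k=2$. For every small $\alpha>0$ there is a positive decreasing function $g$ with negative Schwarzian such that (6) has both an exponentially stable equilibrium and a positive orbit of period seven.*

The approach comes from the work of Chladná, Hasík, Kopfová, Nábělková and Trofimchuk [5] on nonlinearly determined wavefronts of Nicholson's equation. They enclose the solution issuing from zero between the first two partial sums of its Dirichlet series. One more integration then reveals an overshoot which the linearization does not predict, and a singular limit transfers it to fast waves. We apply this scheme to solutions issuing from *infinity*. In the limit $\varepsilon=0$, the function $u=x+P$ satisfies
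$$u'(t)=-u(t)+\frac{P}{u(t-\tau)-\eta},$$
and the relevant formal series is
$$u(t)=e^{-t}+\frac P2e^{t-\tau}+\cdots.\tag{7}$$
The sum of these two terms has minimum $\sqrt{2P}\,e^{-\tau/2}$. It reaches the pole $u=\eta$ exactly when $\tau\ge\ln(2P/\eta^2)$.

In Section 2 we turn this observation into proofs of Theorems 1, 5 and 6. Section 3 proves Theorem 3 and Corollary 4. Two elementary facts are collected in the Appendix. We do not determine $\tau_G(P)$ for $P$ away from $1$, and our counterexamples concern neither $\delta=0$ nor the particular nonlinearity of Nicholson's equation.

## 2. Existence of large oscillations around a stable equilibrium

### 2.1. On the solutions descending from infinity

In this section $g=g_\varepsilon$, and $u=x+P$ satisfies
$$u'(t)=-u(t)+g(u(t-\tau)).\tag{8}$$
By (3), the number $a=g(u)/P$ is the positive root of $\xi=1/a-\varepsilon a$. It follows that $g'<0$, $g(P)=P$ and $g'(P)=-P$. The Schwarzian of $a\mapsto1/a-\varepsilon a$ equals $6\varepsilon/(1+\varepsilon a^2)^2>0$, so its inverse has negative Schwarzian. Hence $w_\varepsilon\in\mathcal W_P$. The same relation gives
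$$g(u)\le\frac{P}{u-\eta_\varepsilon}\quad(u>\eta_\varepsilon),\qquad g(u)\ge\frac{P(\eta-u)}{\varepsilon}\quad(u<\eta),\qquad g(u)\ge\frac P{2u}\quad(u\ge P).\tag{9}$$

**Lemma 7.** *Let $\tau>\tau^*(P)$. There are $B>P$ and $\varepsilon_0>0$ with the following property for $0<\varepsilon<\varepsilon_0$. Suppose that $u$ is continuous on $[0,\infty)$, solves (8) for $t\ge\tau$, and that $e^tu(t)$ is nondecreasing. If $u(0)\ge B$, then $u(t)>B$ for some $t\ge2\tau$.*

*Proof.* Take $B\ge Pe^\tau$ and put $U=u(\tau)\ge Be^{-\tau}$. Then $u\ge P$ on $[0,\tau]$, and $u(t)\ge Ue^{\tau-t}$ for $t\ge\tau$. Write $z=Ue^{2\tau-t}$. For $t\ge2\tau$ with $z>\eta_\varepsilon$, variation of constants and (9) yield
$$\begin{aligned}u(t)&\le Ue^{\tau-t}+P\int_\tau^{2\tau}e^{s-t}ds+\int_0^{t-2\tau}\frac{Pe^{-r}\,dr}{ze^r-\eta_\varepsilon}\\&\le\Big(e^{-\tau}+\frac PU\Big)z+\frac{P}{2(z-\eta_\varepsilon)}.\end{aligned}\tag{10}$$
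This is the rigorous form of (7) that we need.

Let $z_0=\eta+P/\eta$. The assumption $\tau>\tau^*$ is equivalent to
$$e^{-\tau}z_0+\frac{P}{2(z_0-\eta)}<\eta.$$
By continuity, we can fix $\theta>0$ and $B\ge(1+\theta)z_0e^\tau$ so that the right side of (10) is at most $\eta-\theta$ for all $z\in[z_0,(1+\theta)z_0]$, all $U\ge Be^{-\tau}$ and all small $\varepsilon$.

Thus $u\le\eta-\theta$ on an interval $[t_1,t_2]\subset[2\tau,\infty)$ of length $\ln(1+\theta)$. The second inequality in (9) now gives
$$u(t_2+\tau)\ge\int_{t_1}^{t_2}e^{s-t_2}g(u(s))\,ds\ge\frac{P\theta^2}{(1+\theta)\varepsilon}.$$
This exceeds $B$ for small $\varepsilon$. $\square$

### 2.2. Proof of Theorem 1

Since $g>0$, the function $e^tu(t)$ increases along every solution of (8). By repeated use of Lemma 7, a solution which reaches $B$ exceeds $B$ at arbitrarily large times. It therefore does not converge to $P$.

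Suppose in addition that $\tau<\tau_H(P)$, so that $P$ is exponentially stable. All solutions are bounded, because $g$ is positive and decreasing. We use the Poincaré–Bendixson theorem of Mallet-Paret and Sell [13, Theorem 2.1]: if $g'<0$, the $\omega$-limit set of a bounded solution of (8) either is a single nonconstant periodic orbit or contains an equilibrium. The only equilibrium is asymptotically stable, so every solution which does not converge to it approaches a nonconstant periodic orbit.

For a solution starting above $B$, this orbit has maximum at least $B$, and hence greater than $B$ by Lemma 7.

To find another orbit, consider constant initial data $r\in[P,B+1]$. Those for which the solution converges to $P$ form a nonempty relatively open set. So do those for which the solution exceeds $B$ at some time. These two sets are disjoint, so some $r$ belongs to neither. The corresponding solution approaches a nonconstant periodic orbit with maximum at most $B$.

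The last assertion of the theorem is Lemma 13 in the Appendix. $\square$

For Example 2, take $B=4\cdot10^6$. Then $P/U<10^{-4}$, and the right side of (10) is less than $0.085$ for $11.1\le z\le15$. By convexity it suffices to check the two endpoints. One delay later,
$$u\ge\Big(1-\frac{11.1}{15}\Big)\cdot1.1\cdot0.015\cdot10^9=4.29\cdot10^6>B.$$

### 2.3. Proof of Theorem 5

Let $B$ be given by Lemma 7. As $\varepsilon\to0$, we have $g(u)\to P/(u-\eta)$ locally uniformly for $u>\eta$. Since $\int_0^1(e^s-1)^{-1}ds=\infty$, we can choose first $N\ge1$ and then $\varepsilon<\varepsilon_0$ so that, with $s_0=\eta/(8N)$,
$$\frac1e\int_0^1g\big((\eta_\varepsilon+P/N)e^s\big)\,ds>2B,\qquad (1-e^{-s_0})\frac{P\eta}{4\varepsilon}>2B.\tag{11}$$
These parameters are now fixed. For small $\rho>0$ define
$$b_\rho(u)=g(q_\rho(u)),\qquad q_\rho(u)=u+\frac\rho u-\frac\rho P>0,\qquad b_\rho(0)=0.$$

The function $b_\rho$ is smooth on $\mathbb R_+$ and bounded by $g(0)$. Its only critical point is a maximum at $\sqrt\rho$, and $b_\rho'(0)=P/((1+\varepsilon)\rho)$. Since $Sq_\rho=-6\rho/(u^2-\rho)^2$, the composition formula gives $Sb_\rho<0$.

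If $u>P$, then $q_\rho(u)>P$ and $b_\rho(u)<P$. If $\rho/P\le u<P$, then $q_\rho(u)\le P$ and $b_\rho(u)\ge P$. If $0<u<\rho/P$, then $P<q_\rho(u)<2\rho/u$, and (9) gives $b_\rho(u)\ge Pu/(4\rho)>u$. So $0$ and $P$ are the only fixed points.

Put $P'=-b_\rho'(P)=P-\rho/P$. The Fourier mode with wave number $l$ has the characteristic equation $\lambda+d+P'e^{-\lambda\tau}=0$, where $d=1+l^2$. It is stable for every delay if $d\ge P'$. Otherwise its critical delay is $\arccos(-d/P')/\sqrt{P'^2-d^2}>\tau_H(P)$. Hence $P$ is linearly stable.

Suppose that wavefronts $\phi_n$, with speeds $c_n$, exist along a sequence $\rho_n\to0$. We derive a contradiction in three steps.

*Step 1: the speeds tend to infinity.* A profile satisfies $c^{-2}\phi''-\phi'-\phi+v=0$, where $v(t)=b_\rho(\phi(t-\tau))$. Hence
$$\phi=G_c*v,\qquad G_c(t)=\frac{\min\{e^{\lambda_- t},e^{\lambda_+ t}\}}{\sqrt{1+4c^{-2}}},$$
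where $-1<\lambda_-<0<\lambda_+<c^2+1$ are the roots of $c^{-2}\lambda^2-\lambda-1=0$. In particular,
$$\phi(t+s)\ge e^{-s}\phi(t),\qquad \phi(t-s)\ge e^{-\lambda_+ s}\phi(t),\qquad s\ge0.\tag{12}$$
Near $-\infty$ we have $b_\rho(\phi)\ge b_\rho'(0)\phi/2$. So, for very negative $t$,
$$\phi(t)\ge\frac{b_\rho'(0)}2\,\phi(t)\int_0^\infty G_c(s)e^{-\lambda_+(s+\tau)}ds=\frac{b_\rho'(0)e^{-\lambda_+\tau}}{2(c^2+4)}\,\phi(t).$$
As $b_{\rho_n}'(0)\to\infty$, it follows that $c_n\to\infty$. Then $G_{c_n}\to e^{-t}\mathbf 1_{t>0}$ in $L^1$. Since $0\le v_n\le g(0)$,
$$\phi_n(t)=\int_0^\infty e^{-s}v_n(t-s)\,ds+o(1)\quad\text{uniformly on }\mathbb R.\tag{13}$$

*Step 2: the profiles exceed $B$.* Write $q_n=q_{\rho_n}$. Translate $\phi_n$ so that $t=0$ is the first time at which $q_n(\phi_n(t))=\eta/2$. Then $\phi_n(t)\le\phi_n(0)=O(\rho_n)$ for $t\le0$.

Suppose first that $v_n(t')>N$ for some $t'\in[0,s_0]$. By (9), $q_n(\phi_n(t'-\tau))<\eta_\varepsilon+P/N$. Since $\tau>2$, we have $t'-\tau+1<0$. Thus (12) gives
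$$q_n(\phi_n(t'-\tau+s))\le(\eta_\varepsilon+P/N)e^s+o(1),\qquad0\le s\le1.$$
By (11) and (13), $\phi_n(t'+1)\ge2B-o(1)$.

Otherwise $v_n\le N$ on $[0,s_0]$, and (13) gives $\phi_n\le\eta/8+o(1)$ there. By (12),
$$q_n(\phi_n(s))\le\eta/8+e^{s_0}\eta/2+o(1)\le3\eta/4,\qquad 0\le s\le s_0.$$
Now (9), (11) and (13) give $\phi_n(\tau+s_0)\ge2B-o(1)$.

*Step 3: there is no last passage through $B$.* Since $\phi_n(+\infty)=P<B$, we can translate the profiles again so that $\phi_n(0)=B$ and $\phi_n\le B$ on $[0,\infty)$. By (13), a subsequence converges locally uniformly to a continuous function $u$. By (12), $e^tu(t)$ is nondecreasing, so $u>0$ on $[0,\infty)$.

Consequently $v_n(t)\to g(u(t-\tau))$ locally uniformly for $t\ge\tau$, and $u$ solves (8) there. But $u(0)=B$ and $u\le B$ on $[0,\infty)$, contrary to Lemma 7. Hence $b=b_\rho$ has the required properties for all small $\rho$. $\square$

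### 2.4. Proof of Theorem 6

Take $g=g_\varepsilon$ with $\eta=\alpha/4$ and $\varepsilon=P\eta\alpha^{5/2}$. The characteristic polynomial at the equilibrium $P$ is $\lambda^3-\alpha\lambda^2+p$, where $0<p=(1-\alpha)P<1-3\alpha/4$. The Schur–Cohn conditions $|p-\alpha|<1$ and $\alpha p<1-p^2$ hold for small $\alpha$. So $P$ is exponentially stable.

Since $\varepsilon=o(\alpha^2)$, formula (3) gives, as $\alpha\to0$,
$$g(u)\sim\frac1{u-\eta}\ \text{ uniformly for }u\ge\alpha,\qquad g(u)\sim\alpha^{-5/2}\ \text{ for }u=O(\alpha^{3/2}).$$
Consider the box of initial data
$$u_{-2}\in[\alpha,1],\qquad u_{-1}\in[1,1/\alpha],\qquad u_0=z\alpha^{-5/2},\quad z\in[1/2,2].$$
Uniformly on this box, (6) gives successively
$$u_1\sim z\alpha^{-3/2},\quad u_2\sim z\alpha^{-1/2},\quad u_3\sim z\alpha^{1/2},\quad u_4\sim(z+z^{-1})\alpha^{3/2},$$
$$u_5\sim z^{-1}\alpha^{1/2},\quad u_6\sim z^{-1}\alpha^{-1/2},\quad u_7\sim\alpha^{-5/2}.$$
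Thus $(u_5,u_6,u_7)$ lies in the same box for small $\alpha$. Brouwer's theorem gives a $7$-periodic solution, and the displayed asymptotics show that it is not constant. $\square$

## 3. Global stability below the threshold

### 3.1. On the amplitude of bounded solutions

Let $w\in\mathcal W_P$. Since $w$ is bounded below and is negative on $(0,\infty)$, every solution of (1) is bounded on $[0,\infty)$. By passing to $\omega$-limit sets, it suffices to exclude nonzero bounded solutions defined on $\mathbb R$. Such a solution satisfies $x=\mathcal K[w(x)]$, where
$$(\mathcal KX)(t)=\int_0^\infty e^{-s}X(t-\tau-s)\,ds.$$
The next lemma measures how much amplification is needed to compensate for this averaging.

**Lemma 8.** *Let $X_0,X_1\ge0$ be bounded continuous functions on $\mathbb R$ with $X_0X_1\equiv0$ and $\Sigma:=\max_i\sup X_i>0$. Suppose that $X_0\le\gamma\mathcal KX_1$ and $X_1\le\gamma\mathcal KX_0$, where $\gamma\ge1$. Then*
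$$\ln\gamma\ge\frac1{3((\tau+1)^2+3)}.\tag{14}$$
*If, moreover, $\min\{X_1(t),X_1(t-h)\}\le\Sigma/2$ for some $h>0$ and all $t$, then*
$$\ln\gamma\ge\frac1{20(h^2+3)}.\tag{15}$$

*Proof.* Let $\Gamma_n(s)=s^{n-1}e^{-s}/(n-1)!$ for $s>0$, and $\Gamma_n(s)=0$ otherwise. With the indices of $X$ taken modulo $2$, iteration gives
$$X_i(t)\le\gamma^n\int X_{i+n}(t-n\tau-s)\Gamma_n(s)\,ds.\tag{16}$$
The density $\Gamma_n$ is unimodal. By Stirling's formula, its maximum is at most $(2\pi(n-1))^{-1/2}$. Hence, for $a\ge0$,
$$\frac12\int|\Gamma_n(s)-\Gamma_n(s-a)|\,ds\le\frac{0.4\,a}{\sqrt{n-1}}.\tag{17}$$

Choose an integer $n\in[(\tau+1)^2+1,(\tau+1)^2+2]$. The density $\Gamma_{n+1}(s-\tau)$ is an average of translates of $\Gamma_n$, with mean shift $\tau+1$. By (17), its total variation distance from $\Gamma_n$ is at most $0.4$. Add (16) for $n$ and for $n+1$, and use $X_0+X_1\le\Sigma$. We obtain $2X_i(t)\le1.4\,\gamma^{n+1}\Sigma$. Taking suprema gives (14), since $\ln(10/7)>1/3$.

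For (15), choose $i$ with $\sup X_i=\Sigma$, and an integer $n\in[h^2+1,h^2+3]$ with $i+n$ odd. Let $I$ be the integral in (16), and let $I'$ be the same integral with $t$ replaced by $t-h$. The additional hypothesis gives $I+I'\le1.5\,\Sigma$, while (17) gives $I-I'\le0.4\,\Sigma$. Thus $\Sigma\le0.95\,\gamma^n\Sigma$, which implies (15). $\square$

By Lemma 12 in the Appendix, $|w(x)|\le P|x|/(1+\beta x)$ whenever $1+\beta x>0$, where $\beta=w''(0)/(2P)$.

If $\beta=0$, Lemma 8 applies to the positive and negative parts of $x$, with $\gamma=P$. For small $\eta$, inequality (14) is incompatible with $\tau\le\frac12\eta^{-1/2}$, and hence with (4). This proves Theorem 3 and Corollary 4 when $\beta=0$.

From now on $\beta\ne0$. Put $u=P+\beta x$ and $g(u)=P+\beta w((u-P)/\beta)$. Then $u$ solves (8), and
$$g(u)\ge\frac{P}{\max\{1,u-\eta\}}\quad(u\in\mathbb R),\qquad g(u)\le\frac{P}{\min\{1,u-\eta\}}\quad(u>\eta).\tag{18}$$
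We use no monotonicity of $g$ below.

Let $u\not\equiv P$ be a bounded solution on $\mathbb R$, and write
$$v(t)=g(u(t-\tau)),\qquad \mu=\inf u,\qquad m=\mu-\eta,\qquad M=\sup u-\eta.$$
Since $v>0$, we have $u>0$ and $e^tu(t)$ is increasing. If $u\ge P$ everywhere, then $u=\mathcal K[g(u)]\le P$, and similarly with the inequalities reversed. Therefore $m<1<M$. Passing to a limit of translates, we may assume that $u(0)=\mu$.

**Lemma 9.** *If $u(t)\le\nu<1/2$, then $u(t-r)\ge e^{r-\tau}/(5\nu)$ for $0\le r\le\tau$.*

*Proof.* We have $u(t)\ge(1-e^{-1})\min_{[t-1,t]}v$. So $v(t')\le1.6\,\nu$ for some $t'\in[t-1,t]$. By (18), $u(t'-\tau)\ge1/(1.6\,\nu)$. Since $e^tu(t)$ is increasing, $u(t-r)\ge e^{r-\tau-1}u(t'-\tau)$. It remains to note that $1.6\,e<5$. $\square$

**Lemma 10.** *Suppose that $m>0$ and put $\kappa=\eta M$.*

*(i) If $\kappa\le1/2$, then (14) holds with $\gamma=P/(P-\kappa)$.*

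*(ii) If $P\le9/8$ and $e^\tau\le2P/\eta^2$, then $\kappa\ge\kappa_0$ for an absolute constant $\kappa_0>0$.*

*Proof.* In both parts we may assume that $\kappa\le1/2$. Let
$$y=u-\eta>0,\qquad X_0=(y-1)_+,\qquad X_1=(1/y-1)_+.$$
The upper bound in (18) gives $X_0\le P\mathcal KX_1\le\gamma\mathcal KX_1$. The lower bound and Jensen's inequality give $y+\eta\ge P/(1+\mathcal KX_0)$. Since $\mathcal KX_0\le M-1$, it follows that
$$X_1\le\frac{P\,\mathcal KX_0}{1-\eta\,\mathcal KX_0}\le\gamma\mathcal KX_0.$$
Lemma 8 now proves (i).

For (ii), set $h=2\ln(11/\kappa)$ and note that $\ln\gamma\le2\kappa$. We claim that
$$2\kappa\ge\frac1{20((h+1)^2+3)}.\tag{19}$$
If $h>\tau$, this follows from (14).

Suppose that $h\le\tau$. Then $M^2\ge121/(2P)$, so $M>7$. If $X_1(t)\ge\Sigma/2$, then $X_1(t)\ge(M-1)/2$, and so $u(t)\le2/M+\eta\le3/M$. Lemma 9 gives
$$u(t-h)\ge\frac{Me^{h-\tau}}{15}\ge\frac{121}{30PM}>\frac3M.$$
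Hence $X_1(t-h)<\Sigma/2$. Thus (15) applies and proves (19).

Since $\kappa\ln^2\kappa\to0$ as $\kappa\to0$, inequality (19) bounds $\kappa$ away from zero. $\square$

The following estimate is the counterpart of (10). It shows that the two terms of (7) also bound the minimum from below.

**Lemma 11.** *Put $Z=u(-\tau)$. Then $Z>P$, $Z\ge P/\mu$, $\mu\ge e^{-\tau}Z$, and*
$$\mu\ge\sqrt{2Pe^{-\tau}(1-e^{-2\tau})}+E,\qquad E:=\int_0^\tau e^{-r}\Big(v(-r)-\frac{Pe^{-r}}Z\Big)dr.\tag{20}$$
*The integrand of $E$ is nonnegative.*

*Proof.* Since $u'(0)=0$, we have $g(Z)=\mu<P$. By (18), $Z\ge\eta+P/\mu>P$. Next, $u(-\tau-r)\le Ze^r$ for $r\ge0$, so (18) gives $v(-r)\ge Pe^{-r}/Z$. Variation of constants yields
$$\mu=e^{-\tau}Z+\frac{P(1-e^{-2\tau})}{2Z}+E.$$
The inequality between the arithmetic and geometric means completes the proof. $\square$

### 3.2. Proof of Theorem 3

Assume (4) and suppose that a solution $u$ as above exists. The positive constants $c_1,C_1,C_2,r_0,r_1$ below are absolute. In particular, they do not depend on $C_*$. We will choose $C_*$ large and then $\eta_0$ small.

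*Step 1: location of the minimum.* If $\tau<1$, Lemma 11 gives $\mu\ge P/e$, so $m>0$. If $\tau\ge1$, we use (4), (20) and the fact that $e^{-\tau}(1-e^{-2\tau})$ decreases on $[1,\infty)$. For small $\eta$ we obtain
$$m\ge\eta\Big(e^{C_*\eta^2/2}\sqrt{1-\eta^4}-1\Big)+E\ge\frac{C_*\eta^3}3+E.\tag{21}$$
In both cases $m>0$, so (18) gives $v\le P/m$ and $M\le P/m$. By Lemma 10(ii), $m\le P\eta/\kappa_0$. Consequently,
$$\eta<\mu\le C_1\eta,\qquad e^{-\tau}\le\mu/Z\le\mu^2.\tag{22}$$
For small $\eta$ this excludes $\tau<1$, so (21) holds.

It remains to show that the previous oscillation forces $E>m$, contrary to (21).

*Step 2: the previous trough.* Let $T=\ln(2\mu/m)$. We have
$$\frac P\mu\le Z=\int_0^\infty e^{-s}v(-\tau-s)\,ds\le\max_{0\le s\le T}v(-\tau-s)+\frac{P}{2\mu}.$$
So $v(-\tau-D)\ge P/(2\mu)>P$ for some $D\in[0,T]$. Put $t_1=-2\tau-D$. By (18),
$$u(t_1)\le\eta+2\mu\le3C_1\eta.$$
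Lemma 9 and the inequality $e^{-\tau}\ge\eta^2/(2P)$ give $u(t_1-r)\ge2c_1\eta e^r$ for $0\le r\le\tau$, with some $c_1\in(0,1)$. Setting $r_0=\ln(1/c_1)$, we get
$$u(t_1-r)-\eta\ge c_1\eta e^r,\qquad r_0\le r\le\tau.$$

*Step 3: the subsequent rise and descent.* By the last inequality and (18),
$$v(t_1+\tau-r)\le P+\frac{Pe^{-r}}{c_1\eta},\qquad r_0\le r\le\tau.$$
This bound increases with the time $t_1+\tau-r$. Integrating (8) from $t_1$, we find $C_2\ge1$ such that
$$u(t_1+\tau-r)\le u(t_1)+P+\frac{Pe^{-r}}{c_1\eta}\le\frac{C_2e^{-r}}\eta,\qquad r_0\le r\le\min\{\tau,\ln(1/\eta)\}.$$
The last expression is at least $1$, and $t_1+2\tau=-D$. So the lower bound in (18) gives
$$v(-D-r)\ge\eta e^r/C_2$$
for the same values of $r$.

On the other hand, $Pe^{-D-r}/Z\le C_1\eta e^{-r}$. Choose $r_1\ge r_0$ with $e^{2r_1}\ge2C_1C_2$, and put
$$R=\min\{\ln(1/\eta),\ \tau-T\}.$$
For $r_1\le r\le R$, the point $D+r$ belongs to $[0,\tau]$. At this point the integrand of $E$ is at least
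$$e^{-D-r}\,\frac{\eta e^r}{2C_2}\ge\frac{\eta e^{-T}}{2C_2}\ge\frac m{4C_1C_2}.$$
The integrand is nonnegative elsewhere, and $E\le m$ by (21). Therefore
$$R\le r_1+4C_1C_2.\tag{23}$$

However, (21) and (22) imply
$$e^{\tau-T}\ge\frac m{2\mu^3}\ge\frac{C_*}{6C_1^3}.$$
This contradicts (23) once $C_*$ is sufficiently large and $\eta_0$ is sufficiently small. $\square$

### 3.3. Proof of Corollary 4

For $w=Pf$, the number $\beta$ does not depend on $P$. The case $\beta=0$ has been treated, so let $\beta\ne0$.

For $1<P\le2$, the bounded solutions on $\mathbb R$ take their values in a fixed compact interval. Let $I_P$ be the smallest closed interval containing all these values. Then $0\in I_P$, and $x=P\mathcal K[f(x)]$ gives $I_P\subset Pf(I_P)$. Thus any limit $I$ of these intervals as $P\to1$ satisfies $0\in I\subset f(I)$.

Write $\beta I=[-a_-,a_+]$. If one of the numbers $a_\pm$ vanishes, so does the other. If both are positive, the strict inequality in Lemma 12 gives
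$$a_-<\frac{a_+}{1+a_+}<1,\qquad a_+<\frac{a_-}{1-a_-}<a_+,$$
which is impossible. Hence $I_P$ shrinks to $\{0\}$.

It follows that $m,M\to1$ uniformly in $\tau$. If a nonzero bounded solution exists, Lemma 10(i) gives
$$\eta(1+o(1))\ge\frac1{3((\tau+1)^2+3)}.$$
For $\tau\le\frac12\eta^{-1/2}$, the right side is at least $\frac43\eta(1-o(1))$. This is a contradiction for small $\eta$. $\square$

## 4. Appendix

The comparison with a Möbius function below is due to Liz, Pinto, Robledo, Trofimchuk and Tkachenko [10, Lemma 2.1]. We include a proof covering every sign of $w''(0)$.

**Lemma 12.** *Let $w\in\mathcal W_P$ and $\beta=w''(0)/(2P)$. Then*
$$|w(x)|<\frac{P|x|}{1+\beta x}\qquad\text{whenever }x\ne0\text{ and }1+\beta x>0.$$

*Proof.* Let $J$ be the maximal interval around $0$ on which $w'<0$. On $J$, the function $\psi=|w'|^{-1/2}$ satisfies $\psi''=-\frac12\psi\,Sw>0$. For $x\ne0$ it therefore lies strictly above its tangent $P^{-1/2}(1+\beta x)$. Thus $|w'(x)|<P/(1+\beta x)^2$ wherever $1+\beta x>0$, and integration proves the assertion on the closure of $J$.

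Beyond a critical point, $|w(x)|$ decreases with $|x|$, while the proposed bound increases. $\square$

**Lemma 13.** *If $1<P\le9/8$, then $\tau^*(P)<\tau_H(P)$.*

*Proof.* Put $\omega=\sqrt{\eta(2+\eta)}$. Then $\tau_H=(\pi-\arctan\omega)/\omega>\pi/\omega-1$. For $0<\eta\le1/8$,
$$\frac d{d\eta}\Big(\frac\pi\omega-1-\tau^*\Big)\le-\frac{\pi P}{\omega^3}+\frac2\eta\le-\eta^{-3/2}+\frac2\eta<0.$$
So it suffices to check $\eta=1/8$. There $\pi/\omega-1=8\pi/\sqrt{17}-1>5$, while $\tau^*=\ln146<5$. $\square$
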